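\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\br}{{\bf r}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bt}{{\bf t}}
\newcommand{\ff}{{\bf f}}
\begin{document}

\centerline{\bf \large The Irreducible Electron-Proton Entanglement of the Hydrogen Atom}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{ABSTRACT}
\medskip
The entanglement of the electron and the proton in hydrogen depends on the
state of the center of mass. We determine how small it can be when that
state is arbitrary, pure or mixed. For the ground state the minimal
entanglement entropy is $3g(\mu[1/\sqrt3-1/2])$, with a relative error of
order $\mu=m_e/(m_e+m_p)$, where $g$ is the entropy of a thermal oscillator.
A similar formula holds for every bound state $nlm$. At the physical mass
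ratio, we prove that the largest $1s$ population of an unentangled pair lies
between $1-1.264\times10^{-4}$ and $1-1.245\times10^{-4}$.

\section{Introduction}

It is common to describe an atom by giving the electron an orbital and the
nucleus a wave packet of its own. For an infinitely heavy nucleus this can
be made as accurate as one likes. For a nucleus of finite mass, two effects
compete. If the atom is poorly localized, the position of the electron
reveals that of the nucleus. If it is sharply localized, its velocity is
uncertain, and the two particles share that velocity. It is natural to ask
how much entanglement survives the best possible compromise.

Tommasini, Timmermans and de Toledo Piza \cite{ttp} diagonalized the
electron density matrix of a ground-state atom of definite momentum, and
used the width $\Delta p=\hbar/a_0$ of its spectrum to quantify the
entanglement. Qvarfort, Bose and Serafini \cite{qbs} extended this to
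excited states, and gave a sufficient test of entanglement for equal masses
and a Gaussian center-of-mass packet. In models with a Gaussian internal
wavefunction, a packet of the right width removes the entanglement
altogether \cite{gauss}.

Related results come from quantum optics, since the passage to
center-of-mass coordinates acts like a beam splitter. Only Gaussian product
states remain products under this transformation \cite{ds}, and the
entanglement produced by a weak beam splitter from given inputs has been
studied perturbatively \cite{gh}. Closest to our problem is a recent
criterion of Frigerio {\it et al.} \cite{nw} (see \cite{zaw} for the
balanced case). It guarantees entanglement whatever the second input is, and
gives lower bounds on the negativity. Minimizing the entanglement
{\it entropy} over the second input is the minimum output entropy problem
for a non-Gaussian attenuator, for which numerical results and conjectures
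were presented in \cite{vgc}.

In this article we solve that minimization for small mass ratio, with upper
and lower bounds that agree to relative order $m_e/m_p$. We assume nothing
about the shape, the moments or the purity of the center-of-mass state. We
first treat a general bound pair, and then obtain explicit constants for
hydrogen. As in \cite{ttp}, the particles are nonrelativistic and spin is
ignored.

\section{Bound Pairs and Measures of Correlation}

Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of the electron
density matrix $\rho$ in a normalized state $\Psi$ of the pair. The proton
density matrix has the same nonzero eigenvalues. We use the entanglement
entropy and the geometric measure \cite{meas},
\begin{equation}
E=-\sum_k\lambda_k\ln\lambda_k\;,\qquad
G=1-\lambda_1=1-\max_{u,v}|\langle u\otimes v|\Psi\rangle|^2\;,
\end{equation}
where $u,v$ are unit vectors. With $h(t)=-t\ln t-(1-t)\ln(1-t)$, they
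satisfy
\begin{equation}
E\ge h(\min\{G,1/2\})\;.
\label{eg}
\end{equation}
For $G\le1/2$ this follows by merging $\lambda_2,\lambda_3,\dots$ into a
single probability, and otherwise from $E\ge-\ln\lambda_1$.

We set $\hbar=1$, $\mu=m_e/(m_e+m_p)<1/2$ and $\eta=1-\mu$. Rescaling the
coordinates of each particle does not affect the $\lambda_k$, so we use
$\bx=\br_e/\sqrt\eta$ and $\by=\br_p/\sqrt\mu$. The relative coordinate and
the center of mass ${\bf R}=\sqrt{\mu\eta}\,{\bf X}$ are then obtained by a
rotation,
\begin{equation}
\br=\sqrt\eta\,\bx-\sqrt\mu\,\by\;,\qquad
{\bf X}=\sqrt\mu\,\bx+\sqrt\eta\,\by\;,
\label{rot}
\end{equation}
and the conjugate momenta transform in the same way. A pair with internal
wavefunction $\phi$ and center-of-mass wavefunction $\chi$ is described by
\begin{equation}
\Psi(\bx,\by)=\phi(\sqrt\eta\,\bx-\sqrt\mu\,\by)\;
\chi(\sqrt\mu\,\bx+\sqrt\eta\,\by)\;.
\label{psi}
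\end{equation}
We keep $\phi$ fixed and denote by $E_{\min}$ and $G_{\min}$ the infima over
all normalized $\chi$. For mixed states, each measure is defined as its
smallest average over decompositions into pure states; for $E$ this is the
entanglement of formation \cite{meas}. When the internal state is $\phi$,
every such decomposition consists of vectors of the form (\ref{psi}). Mixed
center-of-mass states therefore give the same infima.

Our only assumption is that $\phi$ remains square integrable when acted on
by any polynomial of degree two in position and momentum. This holds for
all hydrogen eigenfunctions.

It is useful to bring the second moments of $\phi$ to a standard form. By
Eq.~(\ref{rot}), one and the same linear canonical transformation, applied
to each particle, acts in that same way on the internal and on the
center-of-mass variables. Likewise, phase-space displacements of the
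particles displace $\phi$ and $\chi$. These operations are local, so they
leave $E_{\min}$ and $G_{\min}$ unchanged. Williamson's theorem \cite{will}
states that a positive definite covariance matrix can be made diagonal by a
linear canonical transformation, with equal entries for each coordinate and
its momentum. In terms of $a_j=(r_j+ip_j)/\sqrt2$, we may thus assume that,
in the state $\phi$,
\begin{equation}
\langle a_j\rangle=0\;,\qquad\langle a_ja_k\rangle=0\;,\qquad
\langle a_j^\dagger a_k\rangle=\nu_j\delta_{jk}\;,\qquad
\nu_1\ge\nu_2\ge\nu_3\ge0\;.
\label{nf}
\end{equation}
The number $\nu_j=\Delta r_j\Delta p_j-1/2$ is the excess of an uncertainty
product over its minimum. We write $\nu=\nu_1+\nu_2+\nu_3$ and
$g(t)=(1+t)\ln(1+t)-t\ln t$.

Our main result is that {\it there are constants $C$ and $\mu_0>0$,
depending only on $\phi$, such that for $\mu<\mu_0$}
\begin{align}
\mu\nu-C\mu^2\;&\le\;G_{\min}\;\le\;\mu\nu\;,
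\label{mainG}\\
\sum_jg(\mu\nu_j)-C\mu^2\ln\frac1\mu\;&\le\;E_{\min}\;\le\;
\sum_jg(\mu\nu_j)\;.
\label{mainE}
\end{align}

The upper bounds hold for every $\mu$. To obtain them, take
$\chi=\pi^{-3/4}e^{-X^2/2}$, which is annihilated by the center-of-mass
lowering operators $b_j$. The lowering operators of the proton are
$\sqrt\eta\,b_j-\sqrt\mu\,a_j$, so its three oscillators have mean
occupations $\mu\nu_j$. All three are then empty with probability at least
$1-\mu\nu$, whence $\lambda_1\ge1-\mu\nu$. Moreover, entropy is subadditive,
and an oscillator of mean occupation $t$ has entropy at most $g(t)$. This
gives $E\le\sum_jg(\mu\nu_j)$.

The lower bounds cannot be found by expanding Eq.~(\ref{psi}) in powers of
$\sqrt\mu$. The competing functions $\chi$ may depend on $\mu$, may have
infinite moments, and may be superpositions of distant packets. The next
section supplies estimates that are uniform in $\chi$.

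\section{Electron Density Matrix}

We write $P=|\phi\rangle\langle\phi|$ and denote the Hilbert-Schmidt norm by
$\|\cdot\|_2$. In this section $C$ stands for positive constants that depend
only on $\phi$ and may change from line to line. On operator kernels we
define
\begin{equation}
(U_\theta K)(\bx,\bx')=K(c\bx+s\bx',\,c\bx'+s\bx)\;,\qquad
c=\cosh\theta\;,\quad s=\sinh\theta\;.
\end{equation}
The substitution has unit Jacobian, so $U_\theta=e^{\theta L}$ is a unitary
group for the Hilbert-Schmidt product. Its generator is
\begin{equation}
LK=(\bx'\cdot\nabla+\bx\cdot\nabla')K
=\sum_j\,(a_jKa_j^\dagger-a_j^\dagger Ka_j)\;.
\label{gen}
\end{equation}
From now on we fix $\tanh\theta=m_e/m_p$. This means that
$\theta=-\frac12\ln(1-2\mu)$, $c=\eta/d$ and $s=\mu/d$, with
$d=\sqrt{1-2\mu}$.

The electron density matrix of the state (\ref{psi}) has two properties from
which the lower bounds follow. (1) For every $\chi$ and every square
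integrable $f$,
\begin{equation}
\Tr\left[\rho\;U_\theta(|f\rangle\langle f|)\right]\ge0\;.
\label{pos}
\end{equation}
(2) If $\mu$ is small and $G\le(\nu+1)\mu$, then, after a suitable
translation and boost of the whole atom,
\begin{equation}
\|\rho-P\|_2\le C\mu\;.
\label{loc}
\end{equation}
The first is a coordinate form of the positivity condition used in
\cite{nw}: the Wigner function of $\rho$ remains admissible when Planck's
constant is multiplied by $1-2\mu$. We prove the two properties in turn.

The left side of Eq.~(\ref{pos}) is the absolutely convergent integral
\begin{equation}
\int d^3x\,d^3x'\,d^3y\;\Psi^*(\bx,\by)\,f(c\bx+s\bx')\,
f^*(c\bx'+s\bx)\,\Psi(\bx',\by)\;.
\end{equation}
We make the substitution $\bx=c\bt-s\bt'$, $\bx'=c\bt'-s\bt$,
$\by=\bq-\sqrt{\mu\eta}\,(\bt+\bt')/d$, which has unit Jacobian. It gives
$\Psi(\bx,\by)=A(\bt,\bq)B(\bt',\bq)$ and
$\Psi(\bx',\by)=A(\bt',\bq)B(\bt,\bq)$, where
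\begin{equation}
A(\bt,\bq)=\phi(\sqrt\eta\,\bt/d-\sqrt\mu\,\bq)\;,\qquad
B(\bt,\bq)=\chi(\sqrt\eta\,\bq-\sqrt\mu\,\bt/d)\;.
\end{equation}
The integral becomes $\int d^3q\,|\int d^3t\,A^*(\bt,\bq)B(\bt,\bq)f(\bt)|^2$,
which is non-negative. Note that only the square integrability of $\phi$ and
$\chi$ was used.

For the second property we use characteristic functions,
$\tilde K(\xi)=\Tr[Ke^{i\xi\cdot\hat z}]$, where $\hat z$ collects the six
position and momentum operators. They obey
$\|K\|_2^2=(2\pi)^{-3}\int d^6\xi\,|\tilde K|^2$ \cite{cg}. The orbital
displaced to the phase-space point $z$ has a projector $P_z$ with
$\tilde P_z=e^{i\xi\cdot z}\tilde P$. If $\Gamma$ is the characteristic
function of $|\chi\rangle\langle\chi|$, Eq.~(\ref{rot}) gives
\begin{equation}
\tilde\rho(\xi)=\tilde P(\sqrt\eta\,\xi)\,\Gamma(\sqrt\mu\,\xi)\;.
\end{equation}
Now $\Gamma(\xi)e^{-|\xi|^2/4}$ is the Fourier transform of the Husimi
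function of $\chi$, which is a probability density \cite{cg}. Hence
$\Gamma(\sqrt\mu\,\xi)e^{-\mu|\xi|^2/4}=\int e^{i\xi\cdot z}dQ(z)$ for some
probability measure $Q$. The operator $\rho-\int P_z\,dQ$ then has the
characteristic function
\begin{equation}
\left[\tilde P(\sqrt\eta\,\xi)-\tilde P(\xi)e^{-\mu|\xi|^2/4}\right]
\Gamma(\sqrt\mu\,\xi)\;.
\end{equation}
Since $|\Gamma|\le1$, its $L^2$ norm is at most
$C\mu\,(\|\xi\cdot\nabla\tilde P\|+\|\,|\xi|^2\tilde P\|)$. Both norms are
finite by our assumption on $\phi$, because each factor of $\xi$ or $\nabla$
corresponds to a commutator or anticommutator with a component of $\hat z$.
Thus, for every $\chi$,
\begin{equation}
\Big\|\rho-\int P_z\,dQ(z)\Big\|_2\le C\mu\;.
\label{mix}
\end{equation}

Suppose now that $G\le(\nu+1)\mu$, and let $\Pi$ project on the leading
eigenvector of $\rho$. Since $\|P_z-\Pi\|_2^2=2-2\Tr(\Pi P_z)$,
Eq.~(\ref{mix}) implies $\int\|P_z-\Pi\|_2^2\,dQ\le C\mu$. We pick a point
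$z_0$ at which the integrand does not exceed its mean. The triangle
inequality then gives $\int\|P_z-P_{z_0}\|_2^2\,dQ\le C\mu$. On the other
hand, $|\tilde P|\ge1/2$ on a ball around the origin, so that
\begin{equation}
\|P_z-P_{z_0}\|_2^2=\frac{2}{(2\pi)^3}\int d^6\xi\,|\tilde P|^2\,
[1-\cos\xi\cdot(z-z_0)]\ge\frac1C\min\{|z-z_0|^2,1\}\;.
\end{equation}
Let ${\cal B}$ be the unit ball around $z_0$, and let $z_1$ be the mean of
$z$ conditioned on ${\cal B}$. It follows that $Q$ has weight at most $C\mu$
outside ${\cal B}$, and that $\int_{\cal B}|z-z_1|^2dQ\le C\mu$. In the
Taylor expansion of $e^{i\xi\cdot(z-z_1)}$ the linear term integrates to
zero over ${\cal B}$, and therefore
\begin{equation}
\Big|\int e^{i\xi\cdot z}dQ-e^{i\xi\cdot z_1}\Big|\le C\mu\,(1+|\xi|^2)\;.
\end{equation}
Multiplying by $\tilde P$ and using Eq.~(\ref{mix}), we find
$\|\rho-P_{z_1}\|_2\le C\mu$. A displacement of $\chi$ by $-z_1/\sqrt\mu$,
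which does not change the $\lambda_k$, turns this into Eq.~(\ref{loc}).

We can now bound the individual eigenvalues. For each $j$ with $\nu_j>0$, let
\begin{equation}
f_j=a_j\phi/\sqrt{\nu_j}\;.
\label{fj}
\end{equation}
By Eq.~(\ref{nf}) these functions are orthonormal, and they are orthogonal
to $\phi$ and to all the $a_k^\dagger\phi$. For $f=\sum_j\beta_jf_j$ and
$F=|f\rangle\langle f|$, Eq.~(\ref{gen}) gives $\|LF\|_2\le C|\beta|^2$ and
\begin{equation}
\Tr(P\,LF)=\sum_k\left(|\langle a_k^\dagger\phi|f\rangle|^2
-|\langle a_k\phi|f\rangle|^2\right)=-\sum_j\nu_j|\beta_j|^2\;.
\end{equation}
We rewrite the positivity condition (\ref{pos}) as
\begin{equation}
\langle f|\rho|f\rangle\ge-\theta\,\Tr(P\,LF)
-\Tr[P\,(U_\theta-1-\theta L)F]-\Tr[(\rho-P)(U_\theta-1)F]\;.
\end{equation}
By unitarity of $U_\theta$, the last two terms are bounded in modulus by
$\frac12\theta^2\|LP\|_2\|LF\|_2$ and $\theta\|\rho-P\|_2\|LF\|_2$. With
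Eq.~(\ref{loc}) and $\theta=\mu+O(\mu^2)$, we obtain
$\langle f|\rho|f\rangle\ge\sum_j(\mu\nu_j-C\mu^2)|\beta_j|^2$.

Equation (\ref{loc}) also gives $\langle\phi|\rho|\phi\rangle\ge1-C\mu$ and
$|\langle\phi|\rho|f\rangle|\le C\mu|\beta|$. For $\psi=\alpha\phi+f$, we
bound the cross term by
$2C\mu|\alpha||\beta|\le|\alpha|^2/4+4C^2\mu^2|\beta|^2$ and find, for small
$\mu$,
\begin{equation}
\langle\psi|\rho|\psi\rangle\ge\tfrac12|\alpha|^2
+\sum_j(\mu\nu_j-C\mu^2)|\beta_j|^2\;.
\end{equation}
The max-min principle, applied to the span of $\phi,f_1,\dots,f_j$, shows
that {\it every state with $G\le(\nu+1)\mu$ has}
\begin{equation}
\lambda_{j+1}\ge\mu\nu_j-C\mu^2\;,\qquad j=1,2,3\;.
\label{spec}
\end{equation}
(For $\nu_j=0$ there is nothing to prove.)

Summing over $j$ gives $G\ge\mu\nu-C\mu^2$ for these states, and the
remaining states have $G>(\nu+1)\mu$. This proves Eq.~(\ref{mainG}). For the
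entropy we distinguish the same two cases. If $G>(\nu+1)\mu$, then
$E\ge h((\nu+1)\mu)$ by Eq.~(\ref{eg}), and this exceeds $\sum_jg(\mu\nu_j)$
for small $\mu$. Otherwise we use Eq.~(\ref{spec}), the monotonicity of
$-t\ln t$ on $[0,1/e]$, and $-\lambda_1\ln\lambda_1\ge G-G^2$, to get
\begin{equation}
E\ge\sum_j\left[\mu\nu_j-\mu\nu_j\ln(\mu\nu_j)\right]-C\mu^2\ln\frac1\mu\;.
\end{equation}
Since $g(t)=t-t\ln t+O(t^2)$, Eq.~(\ref{mainE}) follows.

The argument also identifies the spectrum of the least entangled states. If
$G\le\mu\nu$, as for the Gaussian packet, Eq.~(\ref{spec}) forces
$\lambda_{j+1}=\mu\nu_j+O(\mu^2)$ for $j=1,2,3$, and all the eigenvalues
after the fourth add up to $O(\mu^2)$.

\section{Hydrogen Atom}

We measure lengths in units of the reduced-mass Bohr radius $a_0$, so that
the eigenfunctions $\phi_{nlm}$ do not depend on $\mu$. Their moments are
\cite{bs} $\langle r^2\rangle=n^2[5n^2+1-3l(l+1)]/2$ and
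$\langle p^2\rangle=1/n^2$. We define
\begin{equation}
\Lambda=\Delta r\,\Delta p=\sqrt{\frac{5n^2+1-3l(l+1)}{2}}\;,\qquad
\gamma=\frac{2l^2+2l-1-2m^2}{(2l-1)(2l+3)}\;.
\end{equation}
Here $\gamma$ is the mean squared cosine of the polar angle. It is the same
in position and in momentum space, since both wavefunctions contain the same
spherical harmonic.

To reach the form (\ref{nf}), we rescale so that $\Delta r=\Delta p$ and use
the modes $a_z$ and $a_\pm=(a_x\mp ia_y)/\sqrt2$. The means vanish by
parity. We have $\langle a_z^2\rangle=\langle a_+a_-\rangle=0$ because
$\langle r_j^2\rangle=\langle p_j^2\rangle$ and, in a stationary state,
$\langle r_jp_j+p_jr_j\rangle=0$. The other unwanted moments vanish by axial
symmetry. Since $a_+^\dagger a_+-a_-^\dagger a_-$ is the angular momentum
about the axis,
\begin{equation}
\{\nu_j\}=\left\{\gamma\Lambda-\frac12\;,\;
\frac{(1-\gamma)\Lambda-1\pm m}{2}\right\}\;,\qquad
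\nu=\Delta r\,\Delta p-\frac32\;.
\label{nlm}
\end{equation}
Together with Eqs.~(\ref{mainG}) and (\ref{mainE}), this gives the minimal
entanglement of every state $nlm$. The width $\Delta p$ of \cite{ttp} thus
enters through the product $\Delta r\,\Delta p$. Although $\Delta p$
decreases as $1/n$ \cite{qbs}, the coefficient $\nu$ increases with $n$ at
fixed $l$.

For the ground state, $\phi=e^{-r}/\sqrt\pi$, we have $\nu=\sqrt3-3/2$ and
\begin{equation}
E_{\min}=3\,g\!\left(\mu\Big[\frac1{\sqrt3}-\frac12\Big]\right)[1+O(\mu)]\;.
\label{e1s}
\end{equation}
The Gaussian packet of section 2 has variance $\sqrt3\,\mu\eta/2$ in each
component of ${\bf R}$, which for hydrogen is a width of about $0.022\,a_0$.

To make a statement about the actual atom we need an explicit error term. We
shall show that {\it for the ground state and all $\mu\le1/1837$,}
\begin{equation}
\mu\nu-6\mu^2\le G_{\min}\le\mu\nu\;.
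\label{expl}
\end{equation}
In this range $\mu\le\theta\le5.5\times10^{-4}$.

Consider a product state $u(\bx)v(\by)$, and let $\sigma$ be its reduced
density matrix for the internal motion. Its squared overlap with any state
(\ref{psi}) is at most the $1s$ population $\Tr(\sigma P)$, so it suffices
to bound this population. In the variables $\br$ and $-{\bf X}$, the product
state itself has the form (\ref{psi}), with $u$ in place of $\phi$ and the
reflected $v$ in place of $\chi$. Equation (\ref{pos}) therefore holds for
$\sigma$. We apply it to the functions (\ref{fj}), which in the present
units are the components of
\begin{equation}
\ff=N(\br+\sqrt3\,\nabla)\phi=N\,\frac{\br}{r}\,(r-\sqrt3)\,\phi\;,\qquad
N^2=2+\sqrt3\;.
\end{equation}
With $F=\sum_j|f_j\rangle\langle f_j|$ and $W=U_\theta F$, we have
$\Tr(\sigma W)\ge0$. Hence, for any $k\ge0$,
\begin{equation}
\Tr(\sigma P)\le\mbox{largest eigenvalue of }P+kW\;.
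\label{wit}
\end{equation}

The norms needed to estimate $W$ follow from
$\langle r^j\rangle=(j+2)!/2^{j+1}$. Summing over all components,
\begin{equation}
\|\nabla\ff\|^2=21+8\sqrt3\;,\quad
\|r\ff\|^2=\|r\nabla\ff\|^2=18+\tfrac32\sqrt3\;,\quad
\|r^2\ff\|^2=\tfrac12(585+135\sqrt3)\;.
\label{norms}
\end{equation}
The field $\ff$ is radial, and the average of $|{\bf n}\cdot M{\bf n}|^2$
over unit vectors ${\bf n}$ is at most $\|M\|_2^2/3$ for any matrix $M$.
Applying this to each of the two terms of $L$ gives
\begin{equation}
\|LF\|_2\le\tfrac2{\sqrt3}\,\|\nabla\ff\|\,\|r\ff\|<31\;.
\end{equation}
If $t=r+r'$ and $\vartheta$ is the angle between $\br$ and $\br'$, the
kernel $P=e^{-t}/\pi$ satisfies
\begin{equation}
L^2P=\left[t^2\cos^2\vartheta-t
-\Big(\frac{r'^2}{r}+\frac{r^2}{r'}\Big)\sin^2\vartheta\right]P\;,
\end{equation}
so that $\|L^2P\|_2\le\sqrt{189}+\sqrt{21/2}+2\sqrt{45}<31$. Finally,
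$\langle\phi|r_if_j\rangle=\delta_{ij}/(2N)$ and
$\langle\phi|\partial_if_j\rangle=-\delta_{ij}N\nu/3$, which give
$\Tr(P\,LF)=-\nu$.

The operator $W$ is self-adjoint and commutes with rotations and with
inversion. It splits into parts $W_+$ and $W_-$ acting on even and on odd
functions. Odd functions have $l\ge1$, so each eigenvalue of $W_-$ is at
least threefold degenerate. Since $\|W\|_2^2=\|F\|_2^2=3$, none exceeds $1$.
For the even part, reflecting one argument of the kernel gives
$W_+=\frac12(U_\theta-U_{-\theta})F$. We apply the spectral theorem to the
self-adjoint operator $iL$, with $|\sin t|\le|t|$ and
$|\sin t-t|\le|t|^3/6$. Writing $w=-\langle\phi|W|\phi\rangle$, we obtain
\begin{equation}
\|W_-\|\le1\;,\qquad\|W_+\|\le31\,\theta\;,\qquad
|w-\nu\theta|\le\frac{\theta^3}{6}\|L^2P\|_2\|LF\|_2\le161\,\theta^3\;.
\label{blocks}
\end{equation}

We need one sharper estimate, namely
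\begin{equation}
\|W\phi\|\le2.34\,\theta\;.
\label{off}
\end{equation}
To prove it, we first replace $\phi$ by $\phi_c(\br)=\phi(c\br)$. The
difference is even and has norm at most $\sqrt3(c-1)\le\theta^2$, so the
error is at most $31\theta^3$. With $\tau=s/c$ and $\kappa=sc$, a change of
the integration variable gives
\begin{equation}
c^3\,(W\phi_c)(c\bx)=Y(\bx)\equiv
\int d^3y\;\ff(\bx+\tau\by)\cdot\ff(\by)\,\phi(\by-\kappa\bx)\;,
\end{equation}
and so $\|W\phi_c\|\le\|Y\|$. Since $\int\ff\phi=0$, we can write
$Y=Y_1+Y_2+Y_3$, with
\begin{align}
Y_1&=\int d^3y\;\ff(\bx+\tau\by)\cdot\ff(\by)\,\phi(\by)\;,\qquad
Y_2=\ff(\bx)\cdot\int d^3y\;\ff(\by)\,\phi(\by-\kappa\bx)\;,\nonumber\\
Y_3&=\int d^3y\;[\ff(\bx+\tau\by)-\ff(\bx)]\cdot\ff(\by)\,
[\phi(\by-\kappa\bx)-\phi(\by)]\;.
\end{align}
The Fourier transform of $\phi^2$ is $T^2$, where $T=(1+q^2/4)^{-1}$, and the
overlap of two $1s$ orbitals at distance $q$ is $e^{-q}(1+q+q^2/3)$. From
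these we find
\begin{align}
\int d^3y\;e^{i\bq\cdot\by}\,\ff(\by)\phi(\by)
&=iN\bq\left(T^3-\tfrac{\sqrt3}{2}T^2\right)\;,\label{m1}\\
\int d^3y\;\ff(\by)\phi(\by-\bq)
&=N\bq\left(\tfrac16q^2e^{-q}-\tfrac{\nu}{3}(1+q)e^{-q}\right)\;.\label{m2}
\end{align}
On $0\le T\le1$, the bracket in Eq.~(\ref{m1}) is largest in modulus at
$T=1$, so the integral is bounded by $0.259\,q$. The bracket in
Eq.~(\ref{m2}) is a difference of two numbers between $0$ and $2/(3e^2)$, so
that integral is bounded by $0.175\,q$. Using Plancherel's theorem for
$Y_1$, we get
\begin{equation}
\|Y_1\|\le0.259\,\tau\|\nabla\ff\|\le1.531\,\theta\;,\qquad
\|Y_2\|\le0.175\,\kappa\|r\ff\|\le0.795\,\theta\;.
\end{equation}
For $Y_3$ we use the Cauchy-Schwarz inequality in $\by$ and the translation
estimates $\|\phi(\cdot-\bq)-\phi\|\le q/\sqrt3$ and
$\|r[\ff(\cdot+\bq)-\ff]\|\le q(\|r\nabla\ff\|+q\|\nabla\ff\|)$. They give
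\begin{equation}
\|Y_3\|\le\frac{\kappa\tau}{\sqrt3}
\left(\|r\nabla\ff\|\,\|r\ff\|+\tau\|\nabla\ff\|\,\|r^2\ff\|\right)
\le12\,\theta^2\le0.007\,\theta\;.
\end{equation}
Adding the contributions proves Eq.~(\ref{off}).

We now take $k=1-w$ in Eq.~(\ref{wit}). On odd functions, $P+kW\le1-w$. For
an even unit vector $\psi$ whose component orthogonal to $\phi$ has norm
$\epsilon$, Eqs.~(\ref{blocks}) and (\ref{off}) give
\begin{align}
\langle\psi|P+kW|\psi\rangle
&\le(1-kw)(1-\epsilon^2)+2(2.34\,\theta)\,\epsilon+31\,\theta\epsilon^2
\nonumber\\
&\le1-w+w^2+\frac{(2.34\,\theta)^2}{0.98}\;,
\end{align}
where we used $1-kw-31\theta>0.98$ and maximized over $\epsilon$. The last
term is below $5.6\,\theta^2$, while $w^2<0.06\,\theta^2$ and
$161\,\theta^3<0.09\,\theta^2$. Hence
\begin{equation}
\Tr(\sigma P)\le1-\nu\theta+6\theta^2\le1-\nu\mu+6\mu^2\;,
\label{pop}
\end{equation}
which completes the proof of Eq.~(\ref{expl}).

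For $m_p/m_e=1836.15$, Eq.~(\ref{expl}), together with Eq.~(\ref{eg}) and
the upper bound in Eq.~(\ref{mainE}), yields
\begin{align}
1.245\times10^{-4}&<G_{\min}<1.264\times10^{-4}\;,\\
1.24\times10^{-3}&<E_{\min}<1.40\times10^{-3}\;.
\end{align}
Since Eq.~(\ref{pop}) is linear in the state, it extends to mixtures of
product states. Any electron-proton state, pure or mixed, whose $1s$
population is at least $1-1.245\times10^{-4}$ is therefore entangled. This
threshold is nearly optimal: the product state closest to the atom with the
Gaussian packet has a $1s$ population above $1-1.264\times10^{-4}$.

\section{Conclusion}

We have found the part of the electron-proton entanglement that no
preparation of the center of mass can remove. In the least entangled states
the electron density matrix has, to first order in $\mu$, three small
eigenvalues $\mu\nu_j$, fixed by the amounts by which the orbital exceeds
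the uncertainty limit. A Gaussian packet is optimal to relative order $\mu$,
even though the orbital is not Gaussian. In optical language, this gives the
minimum output entropy of an attenuator of small transmissivity with a pure
non-Gaussian environment.

At the physical mass ratio our ground-state bounds differ by less than $2\%$
for the geometric measure and by about $13\%$ for the entropy. The second
gap is wider because Eq.~(\ref{eg}) ignores the threefold splitting in
Eq.~(\ref{spec}), whose constant we have not evaluated. We have not
determined the exact minimizer at finite $\mu$, nor the minimum for
comparable masses, as in positronium.

\end{document}
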